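\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\fav}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title{The Microscopic Spectrum of the Wilson Dirac Operator\\ at Nonzero Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Matrix Theory gives exact results for the smallest eigenvalues of the
QCD Dirac operator. They are known at nonzero chemical potential $\mu$ in the
continuum, and for Wilson fermions with lattice spacing $a$ at $\mu=0$. We solve
the Random Matrix Theory in which both parameters are nonzero.

We prove that the microscopic limit of every $k$-point function exists, for any
index and any number of dynamical flavors, and we express it as a finite
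dimensional integral. No replica limit is used. The quenched density is given
jointly with the chirality of the eigenvector. For $a\to0$ it reduces to the
product of a bosonic and a fermionic partition function obtained from the Toda
lattice equation.

For $\mu=0$ we obtain the full distribution of the chirality of the real modes.
For $\mu\ne0$ and small $a$ we find the exact density of the topological modes.
It decays as $|z|^{-4}$, whereas at $\mu=0$ it has a Gaussian tail.
\end{abstract}

\tableofcontents

\section{Introduction}

Chiral Random Matrix Theory was introduced in \cite{ShV} to describe the Dirac
spectrum on the scale of the level spacing. A chemical potential moves the
eigenvalues into the complex plane \cite{Steph}. Their quenched microscopic
density was derived by Splittorff and Verbaarschot \cite{SV} from the replica
limit of the Toda lattice equation, and it is the final result of Verbaarschot's
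lectures \cite{Lect}. In microscopic units, with $z=x+iy$, it reads
\begin{equation}
\rho(z)=\frac{|z|^2}{2\pi\mu^2}\,e^{(y^2-x^2)/4\mu^2}
K_\nu\!\left(\frac{|z|^2}{4\mu^2}\right)
\int_0^1 r\,dr\,e^{-2\mu^2r^2}|I_\nu(rz)|^2 .
\label{old}
\end{equation}
Osborn \cite{Osb} found a two-matrix model whose correlation functions follow
from orthogonal polynomials, and dynamical quarks were included in
\cite{Osb,AOSV}. The generating functions of this model were identified with
those of the chiral Lagrangian in \cite{BA}.

These results require exact chiral symmetry. For Wilson fermions this symmetry is
broken at nonzero lattice spacing. The corresponding Random Matrix Theory was
formulated in \cite{DSV,ADSV}. Kieburg, Verbaarschot and Zafeiropoulos
\cite{KVZ1,KVZ2} derived the densities of its complex and real eigenvalues, and
dynamical quarks and higher correlations were treated in \cite{KSV,Kie}. This
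second group of results relies on $\gamma_5$-Hermiticity, which is lost at real
$\mu\neq0$. To our knowledge, not even the quenched density has been obtained
when both symmetries are broken.

In this paper we calculate all microscopic correlation functions for this case.
The general result is (\ref{main}), and the formula that replaces (\ref{old}) is
(\ref{dens}). The calculation also gives the chirality of the eigenvectors, which
leads to a new result even at $\mu=0$. There the real modes have been counted
with the weights $1$, ${\rm sign}\,\chi$ and $1/|\chi|$, where $\chi$ is the
chirality \cite{ADSV,KVZ2}. We obtain the distribution of $\chi$ itself.

Our two tools are known. The first is the partial Schur decomposition
\cite{EKS,FK}, which was used for higher correlation functions in \cite{MO}. We
need it in the form of a Kac--Rice formula, as proposed by Fyodorov \cite{Fyo}
for a single eigenvalue and its eigenvector. The closest application is by
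Disertori and Fyodorov \cite{DF}, who calculated how an eigenvector at $z=0$ is
shared between two coupled Ginibre matrices. The second tool is the bosonization
of Grassmann integrals \cite{KS,LSZ,BA}. The step specific to our problem is that
the eigenvalue equations for $k$ eigenvectors can be solved for the off-diagonal
blocks of the Dirac operator. This leaves a smaller Wilson Dirac operator with a
Gaussian border of width $k$, which can be integrated out exactly.

The ensemble is defined in section \ref{sec:rmt}, and the two tools are derived
in section \ref{sec:int}. The correlation functions are calculated in section
\ref{sec:cor} and the quenched density in section \ref{sec:dens}. Limiting cases
are worked out in section \ref{sec:lim}.

\section{Random Matrix Theory for Wilson Fermions}
\label{sec:rmt}

In this section we define the ensemble and the observables.

\subsection{The ensemble}

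For a fixed integer $\nu$, the index, we put $n_+=n+\nu$, $n_-=n$, $N=n_++n_-$
and $\gamma_5=\diag(1_{n_+},-1_{n_-})$. The Dirac operator is
\begin{equation}
D=\begin{pmatrix}A+\lambda& W+\Phi\\ -W^\dagger+\Phi^\dagger& B-\lambda\end{pmatrix}.
\label{model}
\end{equation}
The four random matrices are independent centered Gaussians. The blocks $A$ and
$B$ are Hermitian, while $W$ and $\Phi$ are $n_+\times n_-$ matrices with
independent, rotationally invariant complex entries. The variances are
\begin{equation}
\av{A_{ij}A_{kl}}=\av{B_{ij}B_{kl}}=8a^2\delta_{il}\delta_{jk},\qquad
\av{|W_{ij}|^2}=4n,\qquad \av{|\Phi_{ij}|^2}=2\mu^2 .
\end{equation}
The real number $\lambda$ is an axial mass. For $a=\lambda=0$ this is the model
of \cite{Osb}, and for $\mu=0$ it is the model of \cite{DSV,ADSV}. Unless stated
otherwise we take $a>0$ and $\mu>0$.

In these units the microscopic limit is $n\to\infty$ with all other quantities
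fixed. Eigenvalues and masses are measured in units of $1/\Sigma V$, and
\begin{equation}
\mu^2=\mu_{\rm phys}^2F_\pi^2V,\qquad a^2=a_{\rm phys}^2W_8V .
\end{equation}
Here $V$ is the volume, $\Sigma$ the condensate, $F_\pi$ the pion decay constant
and $W_8$ the low energy constant of \cite{ADSV}.

\subsection{Correlation functions}

For $N_f\ge0$ flavors with masses $m_f$ the partition function is
$Z^{(n)}=\langle\prod_f\det(D+m_f)\rangle$. If $e_1,\dots,e_N$ are the
eigenvalues of $D$, the $k$-point function is
\begin{equation}
\rho_k^{(n)}(z_1,\dots,z_k)=\frac1{Z^{(n)}}
\Big\langle\prod_{f=1}^{N_f}\det(D+m_f)
\sum_{i_1,\dots,i_k\ {\rm distinct}}\ \prod_{j=1}^k\delta^2(z_j-e_{i_j})\Big\rangle .
\end{equation}
For $N_f>0$ it is in general complex. We use $d^2z=dx\,dy$, and the flat measure
on matrices is the product of the differentials of the real and imaginary parts of
the independent entries. Haar measures have total weight one. We write
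$\|X\|^2=\Tr X^\dagger X$, and $|t|$ is the operator norm of a matrix $t$.

\subsection{The chirality matrix}
\label{sec:chir}

Choose an ordered set of $k\le\min(n_+,n_-)$ distinct eigenvalues $z_1,\dots,z_k$ and
orthonormalize their right eigenvectors in this order. This gives an $N\times k$
matrix $\Psi$ with
\begin{equation}
\Psi^\dagger\Psi=1,\qquad D\Psi=\Psi J,\qquad J=\diag(z_1,\dots,z_k)+T,
\label{schur}
\end{equation}
where $T$ is strictly upper triangular. If the spectrum is simple, every solution
of (\ref{schur}) arises in this way, up to the phases of the columns of $\Psi$.
We define Hermitian $k\times k$ matrices $\chi$ and $t$ by
\begin{equation}
\chi=\Psi^\dagger\gamma_5\Psi=\tanh t .
\end{equation}
For $k=1$, $\chi$ is the chirality of the normalized right eigenvector.

With probability one the spectrum is simple and both chiral components $\Psi_\pm$
have rank $k$, so that $t$ is finite. This holds for $a>0$ and $\mu\ge0$. Indeed,
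the random part of (\ref{model}) ranges over a real vector space whose complex
span contains all $N\times N$ matrices. A nonzero polynomial in the entries of $D$
is therefore almost surely nonzero. The discriminant is one such polynomial. For the
rank, consider the vectors ${\rm adj}(D-e_i)\,v_0$ for a fixed $v_0\ne0$, which
are multiples of the eigenvectors. For any $k$ of them take the two minors formed
by the first $k$ components of either chirality, and multiply the squares of all
these minors. The product is symmetric in the $e_i$, so it is a polynomial in $D$.
It is nonzero for $D=S\diag(e_i)S^{-1}$ with distinct $e_i$ and generic $S$.

\section{Integration Theorems}
\label{sec:int}

We need one formula to count the solutions of (\ref{schur}) and one to average
determinants.

\subsection{The Kac--Rice formula}

Let $D'=\Psi_\perp^\dagger D\Psi_\perp$, where $(\Psi,\Psi_\perp)$ is unitary,
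and let $\Delta(z)=\prod_{i>j}(z_i-z_j)$. For an integrable observable
$O(D,\Psi,J)$ that does not depend on the phases of the columns of $\Psi$, the
sum over the solutions of (\ref{schur}) satisfies
\begin{equation}
\Big\langle\sum O\Big\rangle=\prod_{j=1}^k\frac{\pi^{N-j}}{(N-j)!}
\int\prod_jd^2z_j\,dT\,d\Psi\;|\Delta(z)|^2
\Big\langle\delta(D\Psi-\Psi J)\prod_{j=1}^k|\det(D'-z_j)|^2\,O\Big\rangle .
\label{KR}
\end{equation}
Here $d\Psi$ is the invariant probability measure.

To prove this, let $\xi$ be $2Nk$ real local coordinates for $(\Psi,J)$ modulo
phases, and put $E=D\Psi-\Psi J$. By section \ref{sec:chir} we may assume that
$\Psi_\pm$ have rank $k$. Since $\mu>0$, the two off-diagonal blocks of $D$ vary
freely, and the affine map $D\mapsto E$ is onto. Thus $E=0$ is a smooth manifold.
The coarea formula for its projections onto $D$ and onto $\xi$ gives the
Kac--Rice identity (see \cite{AW})
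\begin{equation}
\Big\langle\sum O\Big\rangle=\int d\xi\,\av{\delta(E)\,|\det\partial_\xi E|\,O}.
\end{equation}
To find the Jacobian write $\delta\Psi=\Psi H+\Psi_\perp K$ with $H^\dagger=-H$.
The coordinates are $K$, the strictly lower triangular part $H_<$ of $H$, and
$\delta J$. At $E=0$ we have
\begin{equation}
\Psi_\perp^\dagger\delta E=D'K-KJ,\qquad
\Psi^\dagger\delta E=[J,H]+\Psi^\dagger D\Psi_\perp K-\delta J .
\end{equation}
The strictly lower part of $[J,H]$ depends only on $H_<$, so the system is block
triangular. The map $K\mapsto D'K-KJ$ contributes $\prod_j|\det(D'-z_j)|^2$. The
map $H_<\mapsto[J,H_<]_<$ is triangular with diagonal entries $z_i-z_j$ and
contributes $|\Delta(z)|^2$. Finally, the volume of the frames modulo phases for
the measure $dK\,dH_<$ is the product of the volumes $\pi^m/m!$ of
$\mathbb{CP}^m$ for $m=N-1,\dots,N-k$. This proves (\ref{KR}).

\subsection{Bosonization}
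\label{sec:bos}

Consider Grassmann variables $\psi_i^f,\bar\psi_i^f$ with $i\le p$ and $f\le F$,
and let $Q_{fg}=\sum_i\bar\psi^g_i\psi^f_i$. The integral is normalized such that
$\int d\psi\,e^{\Tr XQ}={\det}^pX$. For an entire function $G$ we have
\cite{KS,LSZ}
\begin{equation}
\int d\psi\,G(Q)=d_{p,F}\int_{U(F)}dU\,{\det}^{-p}U\;G(U),\qquad
d_{p,F}=\prod_{j=0}^{F-1}\frac{(p+j)!}{j!}.
\label{bos1}
\end{equation}
It is enough to verify this for $G=e^{\Tr XQ}$. In the character expansion of
$e^{\Tr XU}$ only the term ${\det}^p(XU)$ survives the integration, and its
coefficient is the inverse hook product $1/d_{p,F}$.

Now take two sets $\psi_+$ and $\psi_-$ with $p$ and $q$ components, where
$p-q=\nu$. We apply (\ref{bos1}) to $2Q_+$ and to $2Q_-$, and call the two unitary
matrices $U$ and $U^{-1}R$. The result is
\begin{equation}
\int d\psi_+d\psi_-\,e^{4n\Tr Q_+Q_-}G(Q_+,Q_-)
=\kappa_{p,q,F}\int\omega_n(dR)\int dU\,{\det}^{-\nu}U\;
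G\big(\tfrac12U,\tfrac12U^{-1}R\big),
\label{bos2}
\end{equation}
with
\begin{equation}
\kappa_{p,q,F}=2^{F(p+q)}n^{qF}d_{p,F},\qquad
\omega_n(dR)=d_{q,F}\,n^{-qF}{\det}^{-q}R\;e^{n\Tr R}\,dR .
\end{equation}
By (\ref{bos1}) the complex measure $\omega_n$ has total weight one. If $q-n$ is
fixed, Stirling's formula and ${\rm Re}\Tr R=F-\frac12\|R-1\|^2$ give
\begin{equation}
|\omega_n(dR)|\le C\,n^{F^2/2}e^{-n\|R-1\|^2/2}\,dR .
\end{equation}
Since $U(F)$ has dimension $F^2$, the total variation of $\omega_n$ is bounded
uniformly in $n$, and $\omega_n$ converges to the point mass at $R=1$.

\section{The Correlation Functions}
\label{sec:cor}

In this section we evaluate (\ref{KR}). The $\delta$-function gives the bosonic
part of the answer and the determinants give the fermionic part.

\subsection{The bosonic integral}

Put $p=n_+-k$ and $q=n_--k$. The matrix
$P=\Psi_+^\dagger\Psi_+=\frac12(1+\chi)$ has the Jacobi distribution \cite{For}
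\begin{equation}
\pi^{-k(k-1)/2}\prod_{j=1}^k\frac{(N-j)!}{(n_+-j)!\,(n_--j)!}\;
{\det}^pP\;{\det}^q(1-P)\,dP,\qquad 0<P<1 .
\label{jacobi}
\end{equation}
The ensemble is invariant under $U(n_+)\times U(n_-)$. In blocks of sizes
$k,p,k,q$ we may therefore take the blocks of $\Psi$ to be $c,0,s,0$, where
$c=P^{1/2}$ and $s=(1-P)^{1/2}$. Note that $cs^{-1}=e^t$ and
$cs=(2\cosh t)^{-1}$. In the same basis we write
\begin{equation}
D=\begin{pmatrix}
\alpha&A_1^\dagger&W_0+\Phi_0&W_2^\dagger+\Phi_2^\dagger\\
A_1&\tilde A+\lambda&W_1+\Phi_1&\tilde W+\tilde\Phi\\
\Phi_0^\dagger-W_0^\dagger&\Phi_1^\dagger-W_1^\dagger&\beta&B_1^\dagger\\
\Phi_2-W_2&\tilde\Phi^\dagger-\tilde W^\dagger&B_1&\tilde B-\lambda
\end{pmatrix}.
\label{blocks}
\end{equation}
Thus $\alpha-\lambda$ and $\beta+\lambda$ are independent $k\times k$ GUE
matrices of variance $8a^2$. The average over them is denoted by
$\av{\cdots}_{\alpha\beta}$. The equation $D\Psi=\Psi J$ is equivalent to
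\begin{equation}
\begin{aligned}
W_0+\Phi_0&=(cJ-\alpha c)s^{-1},&\qquad W_1&=-\Phi_1-A_1e^{t},\\
\Phi_0^\dagger-W_0^\dagger&=(sJ-\beta s)c^{-1},& W_2&=\Phi_2+B_1e^{-t}.
\end{aligned}
\label{solve}
\end{equation}
In particular, with $L=(\cosh t)^{-1/2}J(\cosh t)^{1/2}$,
\begin{equation}
\Phi_0=\tfrac12\left(e^{t/2}Le^{t/2}+e^{-t/2}L^\dagger e^{-t/2}
-\alpha e^t-e^{-t}\beta\right).
\label{Phi0}
\end{equation}

We use the $\delta$-function to integrate over $W_0,\Phi_0,W_1$ and $W_2$. This
gives the Jacobian
\[
4^{-k^2}{\det}^{-k}[P(1-P)]\;{\det}^{-p}(1-P)\;{\det}^{-q}P
\]
times the Gaussian density of these four matrices, whose normalization is
$(2\pi\mu^2)^{-k^2}(4\pi n)^{-k(N-k)}$. The determinants combine with those of
(\ref{jacobi}) into
\begin{equation}
\frac{{\det}^\nu P}{{\det}^\nu(1-P)}\,\frac{dP}{{\det}^k[P(1-P)]}
=2^{k^2}e^{2\nu\Tr t}\,{\cal D}t,\qquad
{\cal D}t\equiv\frac{d\chi}{{\det}^k(1-\chi^2)} .
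\label{Dt}
\end{equation}
For $k=1$ we simply have ${\cal D}t=dt$.

The densities of $W_1$ and $W_2$ leave the factor
\begin{equation}
\exp\Big[-\frac1{4n}\big(\|\Phi_1+A_1e^t\|^2+\|\Phi_2+B_1e^{-t}\|^2\big)\Big].
\label{tilt}
\end{equation}
Its average is
\begin{equation}
w_n(t)={\det}^{-p}\Big(1+\frac{4a^2e^{2t}+\mu^2}{2n}\Big)\,
{\det}^{-q}\Big(1+\frac{4a^2e^{-2t}+\mu^2}{2n}\Big).
\end{equation}
We absorb (\ref{tilt}), divided by $w_n$, in the distribution of $(A_1,\Phi_1)$
and $(B_1,\Phi_2)$. Their rows remain independent centered complex Gaussians. The
new covariances are functions of $t$. They are bounded by the original
covariances and converge to them for $n\to\infty$.

Since $\det(D+m)=\prod_j(z_j+m)\det(D'+m)$, we arrive at the exact formula
\begin{equation}
Z^{(n)}\rho^{(n)}_k=C_n|\Delta(z)|^2\prod_{j,f}(z_j+m_f)
\int{\cal D}t\,e^{2\nu\Tr t}w_n(t)\int dT
\av{e^{-\|\Phi_0\|^2/2\mu^2-\|W_0\|^2/4n}\,{\cal Z}_n}_{\alpha\beta},
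\label{finite}
\end{equation}
where
\begin{equation}
C_n=\frac{(4\pi\mu^2)^{-k^2}(4n)^{-k(N-k)}}{\prod_{j=1}^k(n_+-j)!\,(n_--j)!}.
\end{equation}
Here ${\cal Z}_n$ is the average of $\prod_f\det(D'+m_f)\prod_j|\det(D'-z_j)|^2$
over $A_1,\Phi_1,B_1,\Phi_2$ and the blocks with a tilde.

\subsection{The fermionic partition function}

For $\Psi_\perp$ we take the $k$ columns with blocks $s,0,-c,0$ together with the
basis vectors of the blocks of size $p$ and $q$. From (\ref{blocks}) and
(\ref{solve}), the upper left $k\times k$ block of $D'$ is
$s\alpha s^{-1}+c\beta c^{-1}-csJ(cs)^{-1}$. The blocks below it are $A_1s^{-1}$
and $-B_1c^{-1}$. The blocks to its right are $-2c(A_1\sinh t+\Phi_1)^\dagger$
and $-2s(B_1\sinh t-\Phi_2)^\dagger$. We define
\begin{equation}
\Lambda_+=e^{-t/2}\alpha e^{t/2}+e^{t/2}\beta e^{-t/2}-L,\qquad
\Lambda_-=\Lambda_+^\dagger,
\label{Lambda}
\end{equation}
and
\[
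Y_1^+=A_1,\quad Y_1^-=-2(A_1\sinh t+\Phi_1),\quad
Y_2^+=B_1,\quad Y_2^-=-2(B_1\sinh t-\Phi_2).
\]
Multiplying the first block row by $(cs)^{-1/2}$ and the first block column by
$(cs)^{1/2}$ turns $D'$ into the matrix $D_+$, where for $b=\pm1$
\begin{equation}
D_b=\begin{pmatrix}
\Lambda_b&e^{t/2}(Y_1^{-b})^\dagger&e^{-t/2}(Y_2^{-b})^\dagger\\
Y_1^be^{t/2}&\tilde A+\lambda&\tilde W+b\tilde\Phi\\
-Y_2^be^{-t/2}&-\tilde W^\dagger+b\tilde\Phi^\dagger&\tilde B-\lambda
\end{pmatrix}.
\end{equation}
Conjugation with $\diag(1,1,-1)$ turns $D_+^\dagger$ into $D_-$. Therefore
${\cal Z}_n=\langle\prod_{f=1}^F\det(D_{b_f}+M_f)\rangle$ is a partition
function with $F=N_f+2k$ flavors, whose masses and signs are the entries of
\begin{equation}
M=\diag(m_1,\dots,m_{N_f},-z_1,\dots,-z_k,-z_1^*,\dots,-z_k^*),\qquad
b=\diag(1_{N_f+k},-1_k).
\label{Mb}
\end{equation}

We write each determinant as an integral over Grassmann vectors
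$(\theta^f,\psi_+^f,\psi_-^f)$ of lengths $k,p,q$. The Gaussian average over the
blocks with a tilde, together with the mass terms of $\psi_\pm$, gives
$\exp[4n\Tr Q_+Q_-+{\cal S}(Q_+,Q_-)]$ with
\begin{equation}
{\cal S}=\Tr(M+\lambda)Q_++\Tr(M-\lambda)Q_-
-2\mu^2\Tr bQ_+bQ_--4a^2\Tr(Q_+^2+Q_-^2).
\end{equation}
If $y_r^\pm$ are corresponding rows of $Y_r^\pm$, let
$\Gamma^{(r)}_{bb'}=\langle(y_r^{-b})^\dagger y_r^{b'}\rangle$. These
$k\times k$ matrices commute with $t$. Using
$\sum_i\psi_i^f\bar\psi_i^g=-Q_{fg}$, the average over the border gives
\[
\exp\sum_{f,g}\bar\theta^f\Big[-e^t\Gamma^{(1)}_{b_fb_g}(Q_+)_{fg}
+e^{-t}\Gamma^{(2)}_{b_fb_g}(Q_-)_{fg}\Big]\theta^g .
\]
The integral over $\theta$ is now a determinant of size $kF$. We conclude that
${\cal Z}_n$ is exactly (\ref{bos2}) with
\begin{equation}
G=e^{{\cal S}(Q_+,Q_-)}\det\Big[\delta_{fg}(\Lambda_{b_f}+M_f)
-e^t\Gamma^{(1)}_{b_fb_g}(Q_+)_{fg}+e^{-t}\Gamma^{(2)}_{b_fb_g}(Q_-)_{fg}\Big].
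\label{G}
\end{equation}

For $n\to\infty$ both $\Gamma^{(1)}$ and $\Gamma^{(2)}$ converge to
\begin{equation}
\Gamma_{++}=\Gamma_{--}=-16a^2\sinh t,\qquad
\Gamma_{+-}=8(\mu^2+4a^2\sinh^2t),\qquad \Gamma_{-+}=8a^2 .
\end{equation}
In this limit, and at $Q_\pm=\frac12U^{\pm1}$, the matrix in (\ref{G}) becomes the matrix ${\cal M}$
with $k\times k$ blocks
\begin{equation}
{\cal M}_{fg}=\delta_{fg}(\Lambda_{b_f}+M_f)
-\tfrac12\Gamma_{b_fb_g}\left(e^tU_{fg}-e^{-t}(U^{-1})_{fg}\right),
\label{calM}
\end{equation}
and the exponent becomes
\begin{equation}
S(U)=\tfrac12\Tr M(U+U^{-1})+\tfrac\lambda2\Tr(U-U^{-1})
-\tfrac{\mu^2}2\Tr bUbU^{-1}-a^2\Tr(U^2+U^{-2}).
\label{S}
\end{equation}
This is the static chiral Lagrangian with the chemical potential term of
\cite{SV,Lect} and the Wilson term of \cite{DSV}.

The same calculation with $k=0$ shows that
\begin{equation}
\lim_{n\to\infty}\frac{Z^{(n)}}{\kappa_{n_+,n_-,N_f}}
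=Z\equiv\int_{U(N_f)}dU\,{\det}^{-\nu}U\,e^{S(U)},
\end{equation}
where $M=\diag(m_f)$ and $b=1$. For $N_f=0$ we have $Z=1$.

\subsection{The microscopic limit}
\label{sec:micro}

We can now state the main result.

\medskip\noindent{\it Theorem.} Let $a>0$, $\mu>0$, $\lambda\in\mathbb R$,
$\nu\in\mathbb Z$ and $k\ge1$, and let the masses be such that $Z\ne0$. Then
$\rho_k^{(n)}$ converges, uniformly on compact subsets of $\mathbb C^k$, to
\begin{multline}
\rho_k(z_1,\dots,z_k)=\frac{\cal N}{Z}\,|\Delta(z)|^2\prod_{j,f}(z_j+m_f)
\int{\cal D}t\;e^{2\nu\Tr t-4a^2\Tr\cosh2t}\\
\times\int dT\,\Big\langle e^{-\|\Phi_0\|^2/2\mu^2}
\int_{U(N_f+2k)}dU\,{\det}^{-\nu}U\;e^{S(U)}\det{\cal M}\Big\rangle_{\alpha\beta}.
\label{main}
\end{multline}
The integrals are over Hermitian $t$ and strictly upper triangular $T$ and converge
absolutely. The quantities ${\cal D}t$, $\Phi_0$, ${\cal M}$ and $S$ are given by
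(\ref{Dt}), (\ref{Phi0}), (\ref{calM}) and (\ref{S}), and
\begin{equation}
{\cal N}=\frac{e^{-k\mu^2}}{(16\pi\mu^2)^{k^2}\,4^{kN_f}\prod_{j=N_f}^{N_f+2k-1}j!}.
\end{equation}
For $k=1$ the joint density of $z$ and $t$ converges, pointwise and in $L^1(dt)$,
to (\ref{main}) with the $t$-integration omitted.

\medskip
The proof starts from (\ref{finite}). We first collect the constants,
\begin{equation}
\frac{C_n\,\kappa_{p,q,F}}{\kappa_{n_+,n_-,N_f}}
=\frac{(4\pi\mu^2)^{-k^2}4^{-k(k+N_f)}}{\prod_{j=N_f}^{F-1}j!}\;
n^{-k(k+N_f+\nu)}\prod_{j=1}^k\frac{(n+\nu+N_f+j-1)!}{(n-j)!}.
\end{equation}
The last product is asymptotic to $n^{k(k+N_f+\nu)}$, so the limit is
${\cal N}e^{k\mu^2}$. At fixed $t,T,\alpha,\beta$ we have
\[
w_n\to e^{-4a^2\Tr\cosh 2t-k\mu^2},\qquad e^{-\|W_0\|^2/4n}\to1 .
\]
By section \ref{sec:bos}, ${\cal Z}_n/\kappa_{p,q,F}$ tends to the $U$-integral
in (\ref{main}). All these limits are locally uniform in the $z_j$.

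It remains to find an integrable bound that does not depend on $n$. Since
$\omega_n$ has bounded total variation and $\|\Gamma^{(r)}\|\le Ce^{2|t|}$, it
follows from (\ref{G}) that
\begin{equation}
|{\cal Z}_n|/\kappa_{p,q,F}\le
C\,e^{C(|t|+\|M\|+|\lambda|)}\,(1+\|T\|+\|\alpha\|+\|\beta\|)^{kF}.
\label{b1}
\end{equation}
To control the integral over $T$ we take the Hermitian part of
$J=\Psi^\dagger D\Psi$,
\[
\tfrac12(J+J^\dagger)=c\alpha c+s\beta s+c\Phi_0s+s\Phi_0^\dagger c .
\]
The matrix $T$ is the strictly upper part of $J+J^\dagger$, and $0<c,s<1$. Hence
$\|T\|\le2\|\alpha\|+2\|\beta\|+4\|\Phi_0\|$. For every $l$ this gives, uniformly
in $t$ and $z$,
\begin{equation}
e^{-\|\Phi_0\|^2/2\mu^2}\le
C(l)\left(\frac{1+\|\alpha\|+\|\beta\|}{1+\|T\|}\right)^{l}.
\label{b2}
\end{equation}
For large $l$ the product of (\ref{b1}) and (\ref{b2}) is integrable over $T$ and
has a finite Gaussian average over $\alpha$ and $\beta$.

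For the integral over $t$ we use that $(1+v/n)^n$ increases with $n$ for $v\ge0$. If
$n\ge n_0$ and $p,q\ge n/2$, then
\begin{equation}
w_n(t)\le\Big(1+\frac{2a^2e^{2|t|}}{n}\Big)^{-n/2}
\le\Big(1+\frac{2a^2e^{2|t|}}{n_0}\Big)^{-n_0/2}\le C(n_0)\,e^{-n_0|t|}.
\end{equation}
All other factors, including ${\cal D}t/d\chi={\det}^{2k}\cosh t$, grow at most
as $e^{C|t|}$ with $C$ independent of $n_0$. For large $n_0$ the integrand is
thus bounded on the domain $-1<\chi<1$, which has finite volume. The theorem
follows by dominated convergence.

\medskip\noindent{\it Remark.} The terms of the Wilson chiral Lagrangian with
coefficients $W_6,W_7\le0$ are generated by Gaussian averages over a real shift
of $D$ and over $\lambda$ \cite{ADSV,KVZ2}. Our bounds grow only exponentially in
$\|M\|$ and $|\lambda|$, so these averages commute with the limit $n\to\infty$.
The result with all three constants is obtained by averaging $Z\rho_k$ and $Z$
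separately and taking the ratio, provided that the average of $Z$ is nonzero.

\section{The Quenched Spectral Density}
\label{sec:dens}

In this section we work out (\ref{main}) for $k=1$ and $N_f=\lambda=0$. We
parameterize
\begin{equation}
U=e^{i\varphi}\begin{pmatrix}u&u'\\-u'^*&u^*\end{pmatrix},\qquad
u=u_1+iu_2,\qquad |u|^2+|u'|^2=1 .
\end{equation}
Under the Haar measure $\varphi$ is uniform on the circle and $u$ is uniform on
the unit disk. We have $\Tr bUbU^{-1}=4|u|^2-2$ and
$\Tr(U^2+U^{-2})=4(2u_1^2-1)\cos2\varphi$. The integral of a function $f$ with weight
$e^{S-\mu^2}{\det}^{-\nu}U$ is therefore
\begin{equation}
\fav{f}\equiv\int_0^{2\pi}\frac{d\varphi}{2\pi}\int_{|u|<1}\frac{d^2u}\pi\;
e^{-2i\nu\varphi-2xu_1\cos\varphi+2iyu_2\sin\varphi-2\mu^2|u|^2
+4a^2(1-2u_1^2)\cos2\varphi}\,f .
\label{fav}
\end{equation}
We introduce the abbreviations
\begin{equation}
h=t+i\varphi,\qquad \tau^2=\mu^2+4a^2\sinh^2t,\qquad
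\sigma^2=\mu^2+4a^2\cosh2t .
\end{equation}
The matrix $\frac12(e^tU-e^{-t}U^{-1})$ has diagonal entries
$u_1\sinh h\pm iu_2\cosh h$, and the product of its off-diagonal entries is
$-(1-|u|^2)\cosh^2h$. With $\Lambda_+=\alpha+\beta-z$ and
$\eta=\frac12(\alpha+\beta)$ we find
\begin{multline}
\tfrac14\det{\cal M}=(x-\eta-8a^2u_1\sinh t\sinh h)^2+(y-8a^2u_2\sinh t\cosh h)^2\\
+16a^2\tau^2(1-|u|^2)\cosh^2h .
\end{multline}

Next we average over $\alpha$ and $\beta$. From (\ref{Phi0}),
\begin{equation}
\Phi_0=x\cosh t-\eta'+iy\sinh t,\qquad \eta'=\tfrac12(\alpha e^t+\beta e^{-t}).
\label{Phi1}
\end{equation}
The covariances are $\av{\eta^2}=4a^2$, $\av{\eta\eta'}=4a^2\cosh t$ and
$\av{\eta'^2}=4a^2\cosh2t$. The average of $e^{-(x\cosh t-\eta')^2/2\mu^2}$ is
thus $(\mu/\sigma)e^{-x^2\cosh^2t/2\sigma^2}$. With this weight included, $x-\eta$ is
Gaussian with mean $x\tau^2/\sigma^2$ and variance $4a^2\tau^2/\sigma^2$.

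The density of eigenvalues $z=x+iy$ with chirality $\tanh t$ is therefore
\begin{equation}
\boxed{\;\rho(z,t)=\frac1{4\pi\mu\sigma}
\exp\Big[2\nu t-4a^2\cosh2t-\frac{x^2\cosh^2t}{2\sigma^2}
-\frac{y^2\sinh^2t}{2\mu^2}\Big]\,\fav{{\cal P}}\;}
\label{dens}
\end{equation}
where
\begin{multline}
{\cal P}=\Big(\frac{\tau^2}{\sigma^2}x-8a^2u_1\sinh t\sinh h\Big)^2
+\big(y-8a^2u_2\sinh t\cosh h\big)^2\\
+4a^2\tau^2\Big[\frac1{\sigma^2}+4(1-|u|^2)\cosh^2h\Big].
\label{calP}
\end{multline}
The spectral density is $\rho(z)=\int_{-\infty}^\infty dt\,\rho(z,t)$.

\section{Limiting Cases}
\label{sec:lim}

In this section we recover the known densities from (\ref{dens}) and derive
its consequences for the real modes and the topological modes.

\subsection{The continuum limit}

For $a\to0$ we have ${\cal P}\to|z|^2$, so that the compact and noncompact
integrals decouple. With $u=re^{i\vartheta}$ the integrals over
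$\varphi\pm\vartheta$ give Bessel functions, and
\begin{equation}
\rho(z,t)\to\frac{|z|^2}{2\pi\mu^2}\;
e^{2\nu t-(x^2\cosh^2t+y^2\sinh^2t)/2\mu^2}
\int_0^1r\,dr\,e^{-2\mu^2r^2}|I_\nu(rz)|^2 .
\label{cont}
\end{equation}
For $z\ne0$ the limit commutes with the $t$-integration, because
\[
4a^2\cosh2t+\frac{x^2\cosh^2t}{2\sigma^2}\ge\sqrt2\,|x|\cosh t-\mu^2 .
\]
The integral of (\ref{cont}) over $t$ is (\ref{old}), including the
normalization. The integrand is the one that appears in the bosonic partition function of
\cite{SV,Lect}. The noncompact variable of that partition function thus
determines the chirality $\tanh t$ of the eigenvector. At fixed $z$ its probability density is
\begin{equation}
\frac{e^{2\nu t-(|z|^2/4\mu^2)\cosh2t}}{K_\nu(|z|^2/4\mu^2)} .
\end{equation}
For $a>0$ the factor $|z|^2$ of the Toda lattice equation is replaced by
${\cal P}$, which couples the bosonic and fermionic variables.

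\subsection{Zero chemical potential}

For $y\ne0$ and $\mu\to0$ we substitute $t=\mu t'$. Then ${\cal P}\to y^2$, and
dominated convergence gives
\begin{equation}
\rho(z)\to\frac{|y|}{4\sqrt{2\pi}\,a}\,e^{-x^2/8a^2-4a^2}\,\fav{1}_{\mu=0}.
\end{equation}
This is $|y|e^{-x^2/8a^2}$ times the two-flavor partition function, which is the
form of the density of complex eigenvalues found in \cite{KVZ1,KVZ2}. To check the
constant we let $a\to0$. We then obtain
$\delta(x)\,|y|\int_0^1r\,dr\,J_\nu^2(ry)$, the Bessel density of the chiral GUE.

At $\mu=0$ the relation $D^\dagger=\gamma_5D\gamma_5$ implies that only real
eigenvalues can have $t\ne0$. Integrating (\ref{dens}) over $y$ near zero at fixed
$t\ne0$ and letting $\mu\to0$, we obtain the joint density of the real modes and their chirality,
\begin{equation}
\rho_{\rm real}(x,t)=
\frac{\exp\big[2\nu t-4a^2\cosh2t-x^2\cosh^2t/(8a^2\cosh2t)\big]}
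{4a\sqrt{2\pi\cosh2t}\;|\sinh t|}\;\fav{{\cal P}}_{\mu=y=0}.
\label{real}
\end{equation}

The same result is obtained if we put $\mu=0$ before taking $n\to\infty$. To see
this, insert in (\ref{finite}) a continuous function of $(z,t)$ with compact
support in $t\ne0$. By (\ref{Phi1}) we can use $\Phi_0/\mu$ instead of $z$ as
integration variable. The Jacobian $\mu^2/(\cosh t\,|\sinh t|)$ cancels the
factor $\mu^{-2}$ in $C_n$. The new integrand is continuous at $\mu=0$. By
(\ref{b1}) it is bounded by a Gaussian in $\Phi_0/\mu$ times a polynomial in
$|\alpha|$ and $|\beta|$, uniformly for large $n$ and $0\le\mu\le1$. The averaged sum over
eigenvalues is also continuous at $\mu=0$, because the sum is bounded and the spectrum
is almost surely simple. The formula therefore holds at $\mu=0$, and the two limits
commute.

\subsection{Eigenvalues far from the origin}

We take $|y|\to\infty$ at fixed $x$. Since
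$|{\cal P}-y^2|\le C(1+|y\sinh t|)\cosh^4t$, the contribution of ${\cal P}-y^2$
to $\rho(z)$ vanishes by dominated convergence. In the remaining term,
$|y|e^{-y^2\sinh^2t/2\mu^2}$ acts as $\sqrt{2\pi}\,\mu\,\delta(t)$.

We still need the limit of $|y|\fav1$. Expand the factor that multiplies
$e^{2iyu_2\sin\varphi}$ in (\ref{fav}) in a Fourier series in $\varphi$, and
integrate over $\varphi$. The coefficients decay rapidly and are multiplied by
\[
|y|\int_{-\sqrt{1-u_1^2}}^{\sqrt{1-u_1^2}}du_2\,e^{-2\mu^2u_2^2}J_m(2yu_2).
\]
This expression is zero for odd $m$ and tends to one for even $m$. It is
$O(1+|m|)$ uniformly in $y$ and $u_1$, as follows from a partial integration and
$J_{m-1}-J_{m+1}=2J_m'$. The sum of the even coefficients is the mean of the
values at $\varphi=0$ and $\varphi=\pi$. With $\sigma_0^2=\mu^2+4a^2$ we obtain
\begin{equation}
\lim_{|y|\to\infty}\rho(x+iy)=\frac1{(2\pi)^{3/2}\sigma_0}
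\int_{-1}^1du_1\,e^{-(x+2\sigma_0^2u_1)^2/2\sigma_0^2}.
\end{equation}
This is the density of weakly non-Hermitian matrices of \cite{FKS}. Its integral
over $x$ is $1/\pi$, and for large $\sigma_0$ it fills the strip
$|x|<2\mu^2+8a^2$. Far from the origin the density thus determines only the
combination $\mu^2+4a^2$.

\subsection{The topological modes}

Let $\nu\ge1$. For small $a$ the former zero modes lie at a distance of order $a$
from the origin, so we calculate $\rho_{\rm top}(z)=\lim_{a\to0}a^2\rho(az)$.

We put $v=2a^2e^{2t}$ and $v'=2a^2e^{-2t}$, so that $dt=dv/2v$ and
$4a^2\cosh2t=v+v'$. The integrand of $\fav{{\cal P}}$ is holomorphic in
$e^{i\varphi}\neq0$, and we move the contour to $e^{i\varphi}=\zeta/a$ with
$|\zeta|=1$. Then $e^{2\nu(t-i\varphi)}=(v/2)^\nu\zeta^{-2\nu}$. The other terms
in the exponent of (\ref{fav}) stay bounded and tend to
\[
(yu_2-xu_1)\zeta+(2-4u_1^2)\zeta^2-2\mu^2|u|^2 .
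\]
Furthermore $a\sinh t\to\sqrt{v/8}$, and both $a^2\sinh h$ and $a^2\cosh h$ tend to
$\zeta\sqrt{v/8}$. Hence
\[
a^2{\cal P}\to\zeta^2\,v\,\big[v+2\mu^2(1-|u|^2)\big].
\]
For $a\le1$ we have $|a^2{\cal P}|\le C(1+v+v')^2$, so the integrand is dominated
by $Cv^{\nu-1}e^{-v/2}$. Let $H_m(\xi,\xi')$ be the coefficient of $\zeta^m$ in
$e^{\xi\zeta+\xi'\zeta^2}$. The result is
\begin{multline}
\rho_{\rm top}(z)=\frac1{2^{\nu+3}\pi\mu}\int_0^\infty
\frac{dv\;v^\nu}{\sqrt{\mu^2+v}}\,
\exp\Big[-v-\frac{vx^2}{16(\mu^2+v)}-\frac{vy^2}{16\mu^2}\Big]\\
\times\int_{|u|<1}\frac{d^2u}\pi\,e^{-2\mu^2|u|^2}
\big[v+2\mu^2(1-|u|^2)\big]\,H_{2\nu-2}(yu_2-xu_1,\,2-4u_1^2).
\label{top}
\end{multline}

The total weight of this density provides a test of (\ref{calP}). Since $H_{2\nu-2}$ has
degree $2\nu-2$ in $x$ and $y$, the integrals converge absolutely. The Gaussian
average over $x$ and $y$ turns the generating function of the $H_m$ into
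$\exp[2\zeta^2(1+2\mu^2|u|^2/v)]$. With $\epsilon=|u|^2$ and
$r=v+2\mu^2\epsilon$ we find
\begin{equation}
\int d^2z\,\rho_{\rm top}(z)=\int_0^\infty dr\,\frac{r^{\nu-1}e^{-r}}{(\nu-1)!}
\int_0^{\min(1,r/2\mu^2)}d\epsilon\,(r+2\mu^2-4\mu^2\epsilon)=\nu ,
\end{equation}
because the inner integral equals $r$ for either upper limit. The weight is the
index for every $\mu$, as it should be.

For large $|z|$ the region $v>1$ in (\ref{top}) is exponentially small, and in the
region $v<1$ we rescale $v$ by $1/|z|^2$. Only the highest power of $H_{2\nu-2}$
contributes to leading order. Its average over the phase of $u$ is
$(|zu|^2/4)^{\nu-1}/[(\nu-1)!]^2$. By dominated convergence,
\begin{equation}
\lim_{|z|\to\infty}|z|^4\rho_{\rm top}(z)=
\frac{8\nu\,(2\mu^2)^{\nu+1}}{\pi\,(\nu-1)!}
\int_0^1d\epsilon\;\epsilon^{\nu-1}(1-\epsilon)\,e^{-2\mu^2\epsilon}.
\label{tail}
\end{equation}
The tail is isotropic, and the second moment of $\rho_{\rm top}$ diverges for
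every $\mu>0$.

At $\mu=0$ the zero modes instead broaden to a $\nu\times\nu$ GUE \cite{ADSV}. A
small non-Hermitian perturbation of a Hermitian operator likewise gives a Gaussian
elliptic ensemble \cite{KMRS}. Neither result applies here, because at $\mu\ne0$
the unperturbed operator is not normal.

\medskip\noindent{\it Example.} For $\nu=1$, eq.~(\ref{top}) is a mixture of
Gaussians. At fixed $v$ the variances of $x$ and $y$ are $8(1+\mu^2/v)$ and
$8\mu^2/v$. The density of $v$ is $e^{-v}(\gamma v+1-\gamma)$ with
$\gamma=(1-e^{-2\mu^2})/2\mu^2$.

\section{Conclusions}

We have obtained all microscopic correlation functions of the Random Matrix
Theory for Wilson fermions at nonzero chemical potential, for any index and any
number of flavors. The quenched density contains the Toda lattice result and the
density of complex Wilson eigenvalues as limiting cases. It is a compact
integral over Goldstone modes coupled to a noncompact integral over the chirality of the
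eigenvector, and the two decouple in the continuum limit. The chirality
distribution (\ref{real}) and the topological peak (\ref{top}) are predictions
that can be compared with quenched lattice data.

The proofs apply to the Gaussian ensemble (\ref{model}), which has the symmetries
of QCD with three or more colors. Its use for lattice QCD rests on the usual
argument that the microscopic spectrum is fixed by the chiral Lagrangian
(\ref{S}), which we have not proved. We have also not found a determinantal or
Pfaffian form of (\ref{main}). Such forms exist at $a=0$ \cite{Osb} and at
$\mu=0$ \cite{Kie}, and it remains open whether one exists in between.

\begin{thebibliography}{99}
\bibitem{ShV} E.V. Shuryak and J.J.M. Verbaarschot, Nucl. Phys. A {\bf 560} (1993) 306.
\bibitem{Steph} M.A. Stephanov, Phys. Rev. Lett. {\bf 76} (1996) 4472.
\bibitem{SV} K. Splittorff and J.J.M. Verbaarschot, Nucl. Phys. B {\bf 683} (2004) 467, hep-th/0310271.
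\bibitem{Lect} J.J.M. Verbaarschot, {\it The Supersymmetric Method in Random Matrix Theory and Applications to QCD}, hep-th/0410211.
\bibitem{Osb} J.C. Osborn, Phys. Rev. Lett. {\bf 93} (2004) 222001.
\bibitem{AOSV} G. Akemann, J.C. Osborn, K. Splittorff and J.J.M. Verbaarschot, Nucl. Phys. B {\bf 712} (2005) 287, hep-th/0411030.
\bibitem{BA} F. Basile and G. Akemann, JHEP {\bf 12} (2007) 043, arXiv:0710.0376.
\bibitem{DSV} P.H. Damgaard, K. Splittorff and J.J.M. Verbaarschot, Phys. Rev. Lett. {\bf 105} (2010) 162002, arXiv:1001.2937.
\bibitem{ADSV} G. Akemann, P.H. Damgaard, K. Splittorff and J.J.M. Verbaarschot, Phys. Rev. D {\bf 83} (2011) 085014, arXiv:1012.0752.
\bibitem{KVZ1} M. Kieburg, J.J.M. Verbaarschot and S. Zafeiropoulos, Phys. Rev. Lett. {\bf 108} (2012) 022001, arXiv:1109.0656.
\bibitem{KVZ2} M. Kieburg, J.J.M. Verbaarschot and S. Zafeiropoulos, Phys. Rev. D {\bf 88} (2013) 094502, arXiv:1307.7251.
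\bibitem{KSV} M. Kieburg, K. Splittorff and J.J.M. Verbaarschot, Phys. Rev. D {\bf 85} (2012) 094011.
\bibitem{Kie} M. Kieburg, J. Phys. A {\bf 45} (2012) 205203.
\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, J. Amer. Math. Soc. {\bf 7} (1994) 247.
\bibitem{FK} Y.V. Fyodorov and B.A. Khoruzhenko, Commun. Math. Phys. {\bf 273} (2007) 561.
\bibitem{MO} A. Maltsev and M. Osman, {\it Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429.
\bibitem{Fyo} Y.V. Fyodorov, {\it Kac-Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058.
\bibitem{DF} M. Disertori and Y.V. Fyodorov, {\it Gradual eigenvector ergodization in coupled Ginibre matrices}, arXiv:2604.23708.
\bibitem{KS} N. Kawamoto and J. Smit, Nucl. Phys. B {\bf 192} (1981) 100.
\bibitem{LSZ} P. Littelmann, H.-J. Sommers and M.R. Zirnbauer, Commun. Math. Phys. {\bf 283} (2008) 343.
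\bibitem{AW} J.-M. Aza\"is and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009, chapter 6.
\bibitem{For} P.J. Forrester, {\it Log-Gases and Random Matrices}, Princeton University Press, 2010, chapter 3.
\bibitem{FKS} Y.V. Fyodorov, B.A. Khoruzhenko and H.-J. Sommers, Phys. Lett. A {\bf 226} (1997) 46.
\bibitem{KMRS} M. Kieburg, A. Mielke, M. Rud and K. Splittorff, {\it Universal distributions from non-Hermitian perturbation of zero-modes}, arXiv:1911.11492.
\end{thebibliography}

\end{document}
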